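# Superactivation of the Two-Way Secret-Key Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether two sources that are each useless for secret-key generation can be useful together. We show that they can when the eavesdropper may hold quantum side information. We construct two independent finite sources in which the legitimate users observe classical symbols. From either source alone, no amount of two-way public discussion produces even one nearly secret shared bit. From the pair, a key is obtained at a positive rate with one message in each direction, under any positive limits on the communication rates. The first source is entirely classical, so bipartite bound information can be superactivated. More generally, we give a necessary and sufficient multi-letter condition for a classical source to yield a key with a partner from a natural class of zero-capacity sources. The condition holds whenever Bob outperforms the eavesdropper in some estimation problem with a multivariate quadratic loss. The case of two entirely classical sources remains open.

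**Index Terms.** Secret-key capacity, superactivation, bound information, rate-limited communication, quantum side information.

## I. Introduction

In the source model of secret-key generation [1], [2], Alice and Bob observe correlated data and talk in public in order to agree on a key that is hidden from Eve. With one-way communication the capacity is known, even under a rate limit [3], and Chou and Bloch [4] showed that reconciliation followed by privacy amplification achieves it. As soon as Bob may reply, the capacity is unknown, and it is hard even to tell which sources yield any key.

A basic question is whether usefulness can be decided one source at a time. For one-way communication it can: the capacity vanishes exactly when Eve's channel is less noisy than Bob's, and this order is preserved by products [5]. For two-way communication, Gisin and Wolf [6] conjectured the existence of *bound information*, that is, of sources that cost secrecy to create but yield no key. Whether such sources can be combined into a useful one was asked in [9], [10]. Pauwels, Gisin and Renner [7] recently proved that bound information exists, using a bound from [8], and left its activation open. Zero-capacity sources have also been identified when Eve is quantum, as in the post-processing of quantum key distribution [11], [12].

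The phenomenon in which two zero capacities combine into a positive one is called *superactivation*. It is known for the quantum capacity [13], for the private capacity without two-way discussion [14]–[16], and for two-way entanglement distillation [17], [18]. In all these examples a legitimate user performs joint quantum operations. It is also known for classical keys shared by three or more users [9]. We know of no earlier example for two users who hold classical data and may interact freely.

This paper makes three contributions.

- We construct a classical source $P$ and a source $Q$ with a quantum eavesdropper, both of zero two-way capacity, whose product has positive capacity (Theorem 4.1). The key is obtained with the rate-limited one-round communication considered in [4].
- We characterize the classical sources that yield a key with some partner from a class of *certified* zero-capacity sources (Theorem 5.1). We also give a single-letter sufficient condition (Proposition 5.2).
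- We show that our example fails if either the interaction or the quantum side information is removed (Proposition 4.1).

Several of our tools come from earlier work. Comparing Eve with a variable that makes Alice and Bob independent is the method of [7], [8]. Letting a quantum Eve imitate such a variable through observables with dominated second moments is due to [11]; see also [12], [21]. Our certificates replace that variable by noncommuting matrices, in the spirit of the zero-key states of [19]; see also [20]. The role of quantum reference systems in the less noisy order is studied in [16], [22]. Our protocol ends with Maurer's repetition scheme [1], analyzed through fidelity as in [23], [24].

Two ingredients are new. One is a classical source against which Eve succeeds through a *nonlinear* choice of estimators. The other is a general construction of a partner source whose quantum side information supports the *linear* estimators that Eve needs against it, and little more.

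The results have two limitations.

- Eve is quantum in $Q$. We do not settle superactivation for two entirely classical sources.
- The alphabets are very large, and we prove only that the joint rate is positive.

Section II fixes notation and Section III describes the model. Section IV states the superactivation theorem. Section V gives the general criterion and the example. The main proofs are in the appendices.

## II. Notation

All alphabets and dimensions are finite, and letters of zero probability are discarded. We write $\mathrm{Id}$ for the identity and $\preceq$ for the positive semidefinite order. Real matrices carry the inner product $\langle \Pi,\Xi\rangle \triangleq \operatorname{Tr}(\Pi^{\mathsf T}\Xi)$, with norm $\|\cdot\|$. The Euclidean norm of a vector is $|\cdot|$, and $H_b$ is the binary entropy.

## III. Problem Statement and Background

### A. Source Model

**Definition 3.1.** A *source* is a family $(\rho_{xy})_{x\in\mathcal X,y\in\mathcal Y}$ of positive semidefinite matrices whose traces sum to one. With probability $\operatorname{Tr}\rho_{xy}$, Alice observes $x$, Bob observes $y$, and Eve receives a system $E$ in the state $\rho_{xy}/\operatorname{Tr}\rho_{xy}$. The source is *classical* if the matrices are diagonal, in which case it is a distribution $p_{XYZ}$. The product $P\otimes Q$ emits independent samples of $P$ and $Q$.

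A *protocol* acts on $n$ independent samples. Alice and Bob may use private randomness and exchange any finite number of authenticated public messages, which form the transcript $F$. They then output $K$ and $\hat K$. Each message depends only on the sender's data and on earlier messages. Hence there are functions $a,b\ge0$ with

$$\mathbb P[f,k,\hat k\mid x^n,y^n]=a(x^n,f,k)\,b(y^n,f,\hat k). \tag{1}$$

**Definition 3.2.** A rate $R$ is *achievable* if there are protocols with key alphabets $\mathcal K$ of size $\lceil 2^{nR}\rceil$ such that

$$\mathbb P[K\ne\hat K]\to0,\qquad I(K;E^nF)\to0,\qquad \log|\mathcal K|-H(K)\to0 .$$

The supremum of achievable rates is the wiretap secret-key capacity $C_{\rm WSK}(P)$. We write $C_{\rm WSK}(P;R_1,R_2)$ when Alice sends one message of rate at most $R_1$ and Bob then sends one of rate at most $R_2$.

We prove that a capacity vanishes through a stronger property.

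**Definition 3.3.** A source is *transparent* if, for every $n$ and every protocol with outputs in $\{\pm1\}$, Eve can guess $K$ from $(E^n,F)$ with error probability at most $4\,\mathbb P[K\neq\hat K]$.

A transparent source has zero capacity. Indeed, a balanced binary function of a good key would be shared by Alice and Bob with vanishing error, while Eve's error would tend to $1/2$.

### B. Sequential Strategies

We use the following standard theorem.

**Theorem 3.1** ([25], [26]). *For any source, every rate below $H(Y|E)-H(Y|X)$ is achievable with a single message from Bob, of rate at most $\log|\mathcal Y|$, by reconciliation followed by privacy amplification.*

## IV. Two Sources of Zero Capacity Can Produce a Key

**Theorem 4.1.** *There exist a classical source $P$ and a source $Q$ such that:*

*(a) $P$ and $Q$ are transparent, so that $C_{\rm WSK}(P)=C_{\rm WSK}(Q)=0$;*

*(b) $C_{\rm WSK}(P\otimes Q;R_1,R_2)>0$ for all $R_1,R_2>0$.*

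*Proof:* See the end of Section V. ∎

**Corollary 4.1.** *Two sources of zero capacity can have an arbitrarily large joint capacity. A mixture of two sources of zero capacity, selected for each sample by a public fair coin, can have positive capacity.*

*Proof:* For the first claim, take $P^{\otimes m}$ and $Q^{\otimes m}$ with $m$ large. For the second, pair the samples of $P$ with those of $Q$. ∎

**Proposition 4.1.** *The sources constructed for Theorem 4.1 also satisfy the following.*

*(a) No positive rate is achievable from $P\otimes Q$ if only one user speaks.*

*(b) If $Q'$ is classical and $C_{\rm WSK}(Q')=0$, then $C_{\rm WSK}(P\otimes Q')=0$.*

*Proof:* See Appendix D. ∎

## V. Sources for Which Superactivation Occurs

### A. Certified Sources

**Definition 5.1.** A *certificate* for a source $(\rho_{xy})$ consists of real positive semidefinite $m\times m$ matrices $\tilde A_x,\tilde B_y$, and a real-linear map $O$ from real $m\times m$ matrices to Hermitian operators on $E$ with $O(\mathrm{Id})=\mathrm{Id}$. For all $x,y$ we require $\operatorname{Tr}\rho_{xy}=\operatorname{Tr}(\tilde A_x\tilde B_y)$ and

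$$\big[\operatorname{Tr}\big(\rho_{xy}O(\Pi_i)O(\Pi_j)\big)\big]_{i,j}\preceq\big[\langle\Pi_i,\tilde A_x\Pi_j\tilde B_y\rangle\big]_{i,j}, \tag{2}$$

where $(\Pi_i)$ is a basis of the real $m\times m$ matrices. A source that has a certificate is *certified*.

The converses for the six-state and BB84 sources in [11], [12] have this form, with diagonal $\tilde A_x$ and $\tilde B_y$.

**Proposition 5.1.** *Every certified source is transparent.*

*Proof:* See Appendix A. ∎

### B. An Exact Criterion

**Definition 5.2.** A *probe* for a classical source $p_{XYZ}$ consists of real symmetric $r\times r$ matrices $A_x\succ0$, $\dot A_x$, $B_y\succ0$ and $\dot B_y$. Set

$$\begin{aligned}
\alpha&\triangleq\max_{\Pi(\cdot)}\ \mathbb E\big[2\langle\Pi(Z),\dot A_XB_Y\rangle-\langle\Pi(Z),A_X\Pi(Z)B_Y\rangle\big],\\
\beta&\triangleq\max_{\Pi(\cdot)}\ \mathbb E\big[2\langle\Pi(Z),A_X\dot B_Y\rangle-\langle\Pi(Z),A_X\Pi(Z)B_Y\rangle\big],\\
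\gamma&\triangleq\mathbb E\operatorname{Tr}(\dot A_X\dot B_Y),
\end{aligned} \tag{3}$$

where $\Pi(\cdot)$ ranges over all functions from $\mathcal Z$ to real $r\times r$ matrices. The probe is *violating* if $\gamma^2>\alpha\beta$.

Informally, $\gamma$ is the covariance of two weak signals held by Alice and Bob, while $\alpha$ and $\beta$ measure how well Eve predicts each of them.

**Theorem 5.1.** *For a classical source $P$, the following are equivalent.*

*(i) $C_{\rm WSK}(P\otimes Q)>0$ for some certified source $Q$.*

*(ii) For some $n$, the source $P^{\otimes n}$ has a violating probe.*

*(iii) For some certified source $Q$, $C_{\rm WSK}(P\otimes Q;R_1,R_2)>0$ for all $R_1,R_2>0$.*

*Proof:* See Appendix A. ∎

### C. Quadratic Estimation Problems

A *quadratic loss* is a family $(\ell_x)_{x\in\mathcal X}$ of nonnegative polynomials of degree at most two on $\mathbb R^d$. The risk of an observation $U$ is

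$$\mathrm{Risk}(U)\triangleq\inf_{\theta(\cdot)}\mathbb E\,\ell_X(\theta(U)).$$

**Proposition 5.2.** *If $\mathrm{Risk}(Y)<\mathrm{Risk}(Z)$ for some quadratic loss, then $p_{XYZ}$ has a violating probe.*

*Proof:* See Appendix B. ∎

It remains to find a transparent source in which Bob has such an advantage.

**Example 5.1.** Let $d=6400$, and let $Y$ and $S$ be independent and uniform on $\{\pm1\}^d$. Obtain $V$ from $Y$ by flipping each coordinate independently with probability $1/4$. Eve observes $Z\triangleq(V,S)$. An independent fair coin selects one of two types for Alice's symbol.

- *Signal:* $X=(I,\Sigma)$, where $I$ is an independent uniform index in $\{1,\dots,d\}$ and, for $\sigma=\pm1$,
$$\mathbb P[\Sigma=\sigma\mid I=i,Y,V,S]=\tfrac12\big(1+\tfrac{\sigma}{32}Y_i+\tfrac{\sigma}{2}S_i\big).$$
- *Decoy:* $X=S$ or $X=-S$, with equal probabilities.

Eve's string $S$ is much more informative about the signals than Bob's string $Y$. The decoys, however, allow a loss to penalize exactly the direction in which her information points.

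**Proposition 5.3.** *The source of Example 5.1 is transparent. It satisfies $\mathrm{Risk}(Y)<\mathrm{Risk}(Z)$ for the loss given by $\ell_{(i,\sigma)}(\theta)=(\theta_i-\sigma)^2$ on signals and $\ell_x(\theta)=(x\cdot\theta)^2/d$ on decoys.*

*Proof:* See Appendix C. ∎

**Remark 5.1.** This source has bound information. If its intrinsic information were zero, some processing of $Z$ would make $X$ and $Y$ conditionally independent [27]. Eve could then simulate Bob's observation and match his risk.

*Proof of Theorem 4.1:* Let $P$ be the source of Example 5.1. By Propositions 5.3 and 5.2, it is transparent and has a violating probe. Theorem 5.1 gives a certified $Q$ satisfying (b), and $Q$ is transparent by Proposition 5.1. ∎

## VI. Concluding Remarks

Against a quantum eavesdropper, a source cannot be declared useless by examining it alone. This remains true when the source is classical, the legitimate users are classical, and no classical partner of zero capacity would help. The protocol that exploits the effect is simple: the users sift their data and then apply a sequential strategy.

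Superactivation of two classical sources remains open. By Proposition 4.1(b), it cannot be obtained from our $P$. It would also be interesting to find small examples, and to determine whether condition (ii) of Theorem 5.1 can always be checked with $n=1$.

## Appendix A: Proof of Proposition 5.1 and Theorem 5.1

Clearly (iii) implies (i).

### A. Converse

Assume that (ii) fails, and let $Q=(\rho_{x'y'})$ be certified. We show that $P\otimes Q$ is transparent, so that (i) fails.

Both sides of (2) are positive semidefinite, so the inequality is preserved by tensor products. Let $x,y,z,x',y'$ now denote sequences of length $n$, and let $\rho,\tilde A,\tilde B,O$ denote the corresponding tensor products. Then, for every real matrix $\Pi$,

$$\operatorname{Tr}\big(\rho_{x'y'}O(\Pi)^2\big)\le\langle\Pi,\tilde A_{x'}\Pi\tilde B_{y'}\rangle. \tag{4}$$

Fix a protocol with outputs in $\{\pm1\}$ and a transcript $f$. With $a,b$ as in (1), define

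$$A_x\triangleq\sum_{x',k}a(x,x',f,k)\tilde A_{x'},\qquad \dot A_x\triangleq\sum_{x',k}k\,a(x,x',f,k)\tilde A_{x'},$$

and define $B_y,\dot B_y$ in the same way from $b$ and $\tilde B$. Let $\alpha_f,\beta_f,\gamma_f$ be given by (3) for $P^{\otimes n}$, with suprema in place of maxima. The trace condition in Definition 5.1 gives

$$\mathbb E\operatorname{Tr}(A_XB_Y)=\mathbb P[F=f],\qquad\gamma_f=\mathbb E[K\hat K\mathbf 1\{F=f\}].$$

Adding $\mathrm{Id}$ to each $A_x$ and $B_y$ produces a probe, leaves $\gamma_f$ unchanged, and does not increase $\alpha_f$ or $\beta_f$. That probe is not violating, so $\gamma_f^2\le\alpha_f\beta_f$.

On seeing $(f,z)$, let Eve measure $O(\Pi(z))$, and call the outcome $T$. Applying (4) to $k\,\mathrm{Id}-\Pi(z)$ and summing gives

$$\mathbb E[(K-T)^2\mathbf 1\{F=f\}]\le\mathbb P[F=f]-\mathbb E\big[2\langle\Pi(Z),\dot A_XB_Y\rangle-\langle\Pi(Z),A_X\Pi(Z)B_Y\rangle\big].$$

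Hence $\alpha_f\le\mathbb P[F=f]$. The supremum is attained, because a concave quadratic function that is bounded above has a maximum. The same calculation with $\hat K$ gives $\beta_f\le\mathbb P[F=f]$. By the Cauchy–Schwarz inequality,

$$(\mathbb E[K\hat K])^2\le\Big(\sum_f\alpha_f\Big)\Big(\sum_f\beta_f\Big)\le\sum_f\alpha_f .$$

Using the maximizer of $\alpha_f$ for each $f$, Eve obtains

$$\mathbb E(K-T)^2\le1-(\mathbb E[K\hat K])^2\le4\,\mathbb P[K\ne\hat K]. \tag{5}$$

She guesses the sign of $T$. A wrong guess forces $(K-T)^2\ge1$, so $P\otimes Q$ is transparent.

For Proposition 5.1, let $P$ be the constant source. Given a probe, let $\Gamma$ be the positive definite operator $\Pi\mapsto A\Pi B$. In the inner product $\langle\cdot,\Gamma^{-1}\cdot\rangle$, the numbers $\alpha$ and $\beta$ are the squared norms of $\dot AB$ and $A\dot B$. The inner product of these two matrices is $\langle\dot AB,\dot BB^{-1}\rangle=\gamma$. Thus no probe is violating, and $Q$ is transparent.

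### B. Achievability

Assume (ii). We prove (iii) in five steps.

**Step 1. Amplifying the probe.** Let $\Gamma_{xy}$ be the positive definite operator $\Pi\mapsto A_x\Pi B_y$, and set

$$\Gamma_z\triangleq\sum_{x,y}p(x,y,z)\Gamma_{xy},\quad u_z\triangleq\sum_{x,y}p(x,y,z)\dot A_xB_y,\quad u'_z\triangleq\sum_{x,y}p(x,y,z)A_x\dot B_y .$$

Solving the maximizations in (3) gives

$$\alpha=\sum_z\langle u_z,\Gamma_z^{-1}u_z\rangle,\qquad\beta=\sum_z\langle u'_z,\Gamma_z^{-1}u'_z\rangle. \tag{6}$$

Replacing $(\dot A,\dot B)$ by $(s\dot A,\pm\dot B/s)$ for a suitable $s>0$, we may assume that $\mu\triangleq\max(\alpha,\beta)<\gamma$. By (6), tensor products of probes multiply $\alpha$ and $\beta$, and they also multiply $\gamma$. Passing to a tensor power, we obtain a probe for some $P^{\otimes k}$ with

$$16\mu<\gamma. \tag{7}$$

Finally, replace $A_x,\dot A_x,B_y,\dot B_y$ by $A_x\oplus A_x$, $\dot A_x\oplus(-\dot A_x)$, $B_y\oplus B_y$ and $\dot B_y\oplus(-\dot B_y)$. This doubles $\alpha$, $\beta$ and $\gamma$, so it preserves (7). It also ensures that

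$$\operatorname{Tr}(\dot A_xB_y)=\operatorname{Tr}(A_x\dot B_y)=0\quad\text{for all }x,y. \tag{8}$$

From now on, $p$ is the distribution of $P^{\otimes k}$ and $r$ is the size of the final probe.

**Step 2. The source $Q$.** Alice's letters are pairs $(x,\sigma)$ and Bob's are pairs $(y,\tau)$, with $\sigma,\tau\in\{\pm1\}$. For a parameter $\eta\ge0$, let

$$A_{x\sigma}\triangleq A_x+\eta\sigma\dot A_x,\qquad B_{y\tau}\triangleq B_y+\eta\tau\dot B_y,\qquad v\triangleq A_{x\sigma}B_{y\tau}.$$

We view $v$ as a vector of dimension $r^2$. Eve's space is $\mathbb C\oplus\mathbb C\oplus\mathbb C^{r^2}$, and $|0\rangle$ spans the second summand. Define

$$\rho_{x\sigma,y\tau}\triangleq w\oplus\begin{pmatrix}\lambda&\frac c2v^{\mathsf T}\\[2pt] \frac c2v&\frac12\Gamma_{xy}\end{pmatrix},$$

where the scalar $w$, which depends on the letters, is determined by

$$\operatorname{Tr}\rho_{x\sigma,y\tau}=\Lambda+c^2\operatorname{Tr}(A_{x\sigma}B_{y\tau}). \tag{9}$$

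We choose positive constants $\eta_0,\lambda,c,\Lambda$, in this order, so that the following hold for all letters and all $\eta\le\eta_0$:

1. $A_{x\sigma}\succeq\frac78A_x$ and $B_{y\tau}\succeq\frac78B_y$;
2. $\lambda\,\mathrm{Id}\preceq\frac14\Gamma_{xy}$;
3. $c^2\langle v,\Gamma_{xy}^{-1}v\rangle\le\lambda/2$;
4. $w\ge1$.

Conditions 3 and 4 and a Schur complement give

$$\rho_{x\sigma,y\tau}\succeq1\oplus\tfrac\lambda2\oplus\tfrac14\Gamma_{xy}\succ0. \tag{10}$$

Dividing all these matrices by the sum of their traces defines $Q$. We omit this common factor below. In the certificate it is absorbed into $\tilde A$.

**Step 3. $Q$ is certified.** Put $\tilde A_{x\sigma}\triangleq\sqrt\Lambda\oplus cA_{x\sigma}$ and $\tilde B_{y\tau}\triangleq\sqrt\Lambda\oplus cB_{y\tau}$. The trace condition is then (9).

Let $\tilde\Pi$ be a real matrix of size $r+1$, with upper-left entry $\pi$ and lower-right $r\times r$ block $\Pi$. Set $\Xi\triangleq\Pi-\pi\,\mathrm{Id}$ and

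$$O(\tilde\Pi)\triangleq\pi\,\mathrm{Id}+c\big(|0\rangle\langle\Xi|+|\Xi\rangle\langle0|\big).$$

This map is linear and $O(\mathrm{Id})=\mathrm{Id}$. Conditions 1 and 2 and the inequality $(7/8)^2\ge3/4$ give

$$\lambda\|\Xi\|^2+\tfrac12\langle\Xi,\Gamma_{xy}\Xi\rangle\le\tfrac34\langle\Xi,\Gamma_{xy}\Xi\rangle\le\langle\Xi,A_{x\sigma}\Xi B_{y\tau}\rangle .$$

Therefore

$$\begin{aligned}
\operatorname{Tr}\big(\rho_{x\sigma,y\tau}O(\tilde\Pi)^2\big)
&=\pi^2\operatorname{Tr}\rho_{x\sigma,y\tau}+2\pi c^2\langle v,\Xi\rangle+c^2\big(\lambda\|\Xi\|^2+\tfrac12\langle\Xi,\Gamma_{xy}\Xi\rangle\big)\\
&\le\Lambda\pi^2+c^2\langle\Pi,A_{x\sigma}\Pi B_{y\tau}\rangle\\
&\le\langle\tilde\Pi,\tilde A_{x\sigma}\tilde\Pi\tilde B_{y\tau}\rangle .
\end{aligned}$$

The last step holds because the off-diagonal blocks of $\tilde\Pi$ contribute nonnegative terms. Since $\rho_{x\sigma,y\tau}$ and $O(\tilde\Pi)$ are real symmetric, so are both sides of (2). The inequality for real $\tilde\Pi$ therefore proves (2).

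**Step 4. One trial.** A trial uses a sample $(x,y,z)$ of $P^{\otimes k}$ and a sample $((x',\sigma),(y',\tau))$ of $Q$. Alice *matches* if $x'=x$, and Bob *matches* if $y'=y$. When both match and the signs are $(\sigma,\tau)$, Eve's unnormalized state is

$$\omega_{\sigma\tau}\triangleq\bigoplus_z\sum_{x,y}p(x,y,z)\,\rho_{x\sigma,y\tau}.$$

By (8) and (9), its trace is $t_+$ if $\sigma=\tau$ and $t_-$ otherwise, where

$$t_\pm=t_0\pm c^2\gamma\eta^2$$

and $t_0>0$ does not depend on $\eta$.

Write $\omega_+\triangleq\omega_{++}$ and $\omega_-\triangleq\omega_{--}$. By (8), $w$ has no term linear in $\eta$. Hence $\omega_\pm=\omega_0\pm\eta\Delta+\mathcal O(\eta^2)$, with

$$\Delta=\bigoplus_z\tfrac c2\big(|0\rangle\langle u_z+u'_z|+|u_z+u'_z\rangle\langle0|\big).$$

By (10), we also have

$$\omega_0\succeq D\triangleq\bigoplus_z\Big(p(z)\oplus\tfrac{\lambda p(z)}2\oplus\tfrac14\Gamma_z\Big)\succ0 .$$

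The square root is smooth at $\omega_0$. Thus $\sqrt{\omega_+}-\sqrt{\omega_-}=2\eta H+\mathcal O(\eta^2)$, where $\sqrt{\omega_0}H+H\sqrt{\omega_0}=\Delta$. In an eigenbasis of $\omega_0$, with eigenvalues $s_i$,

$$\|H\|^2=\sum_{i,j}\frac{\Delta_{ij}^2}{(\sqrt{s_i}+\sqrt{s_j})^2}\le\sum_{i,j}\frac{\Delta_{ij}^2}{s_i+s_j}=\max_{G=G^{\mathsf T}}\big[2\operatorname{Tr}(\Delta G)-2\operatorname{Tr}(\omega_0G^2)\big].$$

Replacing $\omega_0$ by $D$ can only increase the maximum. Evaluating it in an eigenbasis of $D$ and using (6), we get

$$\|H\|^2\le2c^2\sum_z\langle u_z+u'_z,\Gamma_z^{-1}(u_z+u'_z)\rangle\le2c^2(\sqrt\alpha+\sqrt\beta)^2\le8c^2\mu .$$

Define $\phi\triangleq\operatorname{Tr}(\sqrt{\omega_+}\sqrt{\omega_-})/t_+$, which equals $1-\|\sqrt{\omega_+}-\sqrt{\omega_-}\|^2/(2t_+)$. Then

$$\phi^2\ge1-\frac{32c^2\mu}{t_0}\eta^2-\mathcal O(\eta^3),\qquad\frac{t_-}{t_+}=1-\frac{2c^2\gamma}{t_0}\eta^2+\mathcal O(\eta^4).$$

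By (7), we can fix $\eta\in(0,\eta_0]$ such that

$$\phi^2>t_-/t_+. \tag{11}$$

**Step 5. The protocol.** Group the trials into blocks of size $N$. A user *accepts* a block if he or she matches in all $N$ trials and sees the same sign in all of them.

Given that both accept, the signs $(\sigma,\tau)$ and Eve's system $E$ have a joint state proportional to $\bigoplus_{\sigma,\tau}\omega_{\sigma\tau}^{\otimes N}$. With $\delta\triangleq(t_-/t_+)^N$,

$$H(\tau|\sigma)=H_b\Big(\frac{\delta}{1+\delta}\Big)=\mathcal O(N\delta).$$

The signs agree with probability at least $1/2$. In that case Eve holds one of the two equiprobable states $(\omega_\pm/t_+)^{\otimes N}$, whose root fidelity is at least $\phi^N$. By the Fuchs–van de Graaf inequality [28], any measurement confuses them with probability at least $\frac12(1-\sqrt{1-\phi^{2N}})\ge\phi^{2N}/4$. Conditional entropy is at least conditional min-entropy, which is minus the logarithm of the optimal guessing probability [29]. Hence

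$$H(\tau|E)\ge-\log\big(1-\phi^{2N}/8\big)\ge\phi^{2N}/8 .$$

By (11), we can fix $N$ such that $H(\tau|E)>H(\tau|\sigma)$.

Alice announces which blocks she accepts. For each block, Bob keeps $\tau$ if both accept and a fixed symbol otherwise. With the acceptance flags public, the blocks form a memoryless source for which Theorem 3.1 gives a positive rate. Bob sends his flags and his reconciliation message together.

The communication per block is bounded. Using only a small fixed fraction of the samples therefore meets any limits $R_1,R_2>0$, and the key rate remains positive. ∎

## Appendix B: Proof of Proposition 5.2

Write $\ell_x(\theta)=(1,\theta)^{\mathsf T}L_x(1,\theta)$ with $L_x\succeq0$. If each $L_x$ is replaced by $L_x+\epsilon\,\mathrm{Id}$, both risks decrease to their original values as $\epsilon\downarrow0$. We may thus assume that $L_x\succ0$.

Let $e$ be the first basis vector, and let $M_x\triangleq L_x+\kappa ee^{\mathsf T}$ with $\kappa>0$. For any $M\succ0$, the minimum of $\xi^{\mathsf T}M\xi$ subject to $e^{\mathsf T}\xi=1$ is $1/(e^{\mathsf T}M^{-1}e)$. Hence, for any observation $U$,

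$$J_U\triangleq\mathbb E\big[e^{\mathsf T}\mathbb E[M_X|U]^{-1}e\big]=\mathbb E\,\frac1{\kappa+\min_\theta\mathbb E[\ell_X(\theta)|U]}=\frac1\kappa-\frac{\mathrm{Risk}(U)}{\kappa^2}+\mathcal O(\kappa^{-3}).$$

Fix $\kappa$ so large that $t\triangleq\sqrt{J_Z/J_Y}<1$. Set $N_y\triangleq\mathbb E[M_X|Y=y]^{-1}$ and $n_y\triangleq N_ye$. Then

$$\mathbb E[e^{\mathsf T}n_Y]=\mathbb E[n_Y^{\mathsf T}N_Y^{-1}n_Y]=\mathbb E[n_Y^{\mathsf T}M_Xn_Y]=J_Y .$$

Consider the probe

$$A_x=1\oplus tM_x,\quad B_y=1\oplus N_y,\quad\dot A_x=\begin{pmatrix}0&e^{\mathsf T}\\e&0\end{pmatrix},\quad\dot B_y=\begin{pmatrix}0&n_y^{\mathsf T}\\n_y&0\end{pmatrix}.$$

It has $\gamma=2J_Y$, and

$$\dot A_xB_y=\begin{pmatrix}0&n_y^{\mathsf T}\\e&0\end{pmatrix},\qquad A_x\dot B_y=\begin{pmatrix}0&n_y^{\mathsf T}\\tM_xn_y&0\end{pmatrix}.$$

Let $s$ and $q^{\mathsf T}$ be the lower-left and upper-right blocks of $\Pi(Z)$. The diagonal blocks can only decrease the objectives in (3). Therefore

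$$\begin{aligned}
\alpha&=\max_{s(\cdot)}\mathbb E[2s^{\mathsf T}e-t\,s^{\mathsf T}M_Xs]+\max_{q(\cdot)}\mathbb E[2q^{\mathsf T}n_Y-q^{\mathsf T}N_Yq],\\
\beta&=t\max_{s(\cdot)}\mathbb E[2s^{\mathsf T}M_Xn_Y-s^{\mathsf T}M_Xs]+\max_{q(\cdot)}\mathbb E[2q^{\mathsf T}n_Y-q^{\mathsf T}N_Yq].
\end{aligned}$$

The first maximum equals $J_Z/t=tJ_Y$. Each of the other three is at most $J_Y$, by maximizing inside the expectation. Thus $\alpha,\beta\le(1+t)J_Y<\gamma$. ∎

## Appendix C: Proof of Proposition 5.3

### A. Bob's Advantage

Let $\epsilon\triangleq1/32$. Given $Y$, a decoy is uniform on the cube, so

$$\mathbb E[\ell_X(\theta)|Y]=\tfrac12\Big[1+\tfrac1d\big(2|\theta|^2-2\epsilon Y\cdot\theta\big)\Big].$$

Hence $\mathrm{Risk}(Y)=\frac12(1-0.5\,\epsilon^2)$. For Eve, with $b\triangleq\epsilon V/2+S/2$,

$$\mathbb E[\ell_X(\theta)|Z]=\tfrac12\Big[1+\tfrac1d\big(\theta^{\mathsf T}(\mathrm{Id}+SS^{\mathsf T})\theta-2b\cdot\theta\big)\Big].$$

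The minimum is $\frac12[1-b^{\mathsf T}(\mathrm{Id}+SS^{\mathsf T})^{-1}b/d]$. In the norm defined by $(\mathrm{Id}+SS^{\mathsf T})^{-1}$, the vector $V$ has length at most $\sqrt d$, and $S$ has length $\sqrt{d/(d+1)}<1$. Therefore

$$\sqrt{b^{\mathsf T}(\mathrm{Id}+SS^{\mathsf T})^{-1}b/d}\le\frac\epsilon2+\frac1{2\sqrt d}=0.7\,\epsilon .$$

It follows that $\mathrm{Risk}(Z)\ge\frac12(1-0.49\,\epsilon^2)>\mathrm{Risk}(Y)$.

### B. Transparency

We first generate $(X,Y)$ in another way. Let $W$ be uniform on $\{\pm1\}^d$, and draw $X$ and $Y$ independently given $W$, as follows.

- $Y$ is obtained from $W$ by flipping each coordinate independently with probability $3/8$.
- With probability $1/2$, $X$ is a uniform decoy. Otherwise $X=(I,\Sigma)$, where $I$ is uniform and $\mathbb P[\Sigma=\sigma\mid I=i,W]=\frac12(1+\sigma W_i/8)$.

Since $\mathbb E[W|Y]=Y/4$, the pair $(X,Y)$ has the same law as in Example 5.1. We will show that Eve can match any scalar estimator based on $W$. The first lemma is the dual form of Khintchine's inequality.

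**Lemma C.1.** *For each $\xi\in\mathbb R^d$ there is an odd function $h_\xi$ on $\{\pm1\}^d$ such that $|h_\xi|\le\sqrt3\,|\xi|$ everywhere and $\mathbb E[h_\xi(S)S]=\xi$ for uniform $S$.*

*Proof:* We have $\mathbb E(\theta\cdot S)^2=|\theta|^2$ and $\mathbb E(\theta\cdot S)^4\le3|\theta|^4$. Hölder's inequality gives $\mathbb E|\theta\cdot S|\ge|\theta|/\sqrt3$. Hence the functional $\theta\cdot S\mapsto\theta\cdot\xi$ has norm at most $\sqrt3|\xi|$ on a subspace of $L^1$. Extend it by the Hahn–Banach theorem, represent the extension by a bounded function, and take the odd part. ∎

The map $\xi\mapsto h_\xi$ is the nonlinear step in Eve's strategy.

**Lemma C.2.** *For every $n$ and every real function $\varphi$ of $W^n$, there is a real function $\psi$ of $Z^n$ such that, for all $x^n,y^n$ and all $k\in\mathbb R$,*

$$\mathbb E[(\psi(Z^n)-k)^2\mid x^n,y^n]\le\mathbb E[(\varphi(W^n)-k)^2\mid x^n,y^n].$$

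*Proof:* First let $n=1$. Extend $\varphi$ to a multilinear polynomial on $\mathbb R^d$, and define

$$\psi(v,s)\triangleq\varphi(v/2)+h_{\xi(v)}(s),\qquad\xi(v)\triangleq\tfrac{15}{64}(\nabla\varphi)(v/2).$$

Fix $y$, and let $\mathbb E_y$ denote expectation given $Y=y$ only. Expand

$$\varphi(w)=\sum_{\mathcal U\subseteq\{1,\dots,d\}}c_{\mathcal U}\prod_{j\in\mathcal U}(w_j-y_j/4).$$

Under $\mathbb E_y$, each of the vectors $W-y/4$ and $V/2-y/4$ has independent centered coordinates, of variance $15/16$ and $3/16$ respectively. Moreover, $S$ is uniform and independent of $V$. Conditioning further on $X$ has the following effect.

- For a decoy $x$, the laws of $V$ and $W$ do not change. The string $S$ becomes uniform on $\{x,-x\}$, still independent of $V$.
- For a signal $(i,\sigma)$, the law of $(V,S)$ is reweighted by $g_Z\triangleq1+\sigma y_i/32+\sigma S_i/2$, and the law of $W$ by $g_W\triangleq1+\sigma W_i/8$. Both weights have mean $1+\sigma y_i/32$.

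It suffices to show that, given $(x,y)$, the two functions have the same mean, and that $\psi$ has no larger second moment about $c_\emptyset$.

*Means.* For a decoy both means are $c_\emptyset$, because $h_\xi$ is odd. For a signal, we use $\mathbb E_y[\xi_i(V)]=\frac{15}{64}c_{\{i\}}$ and $\mathbb E_y[W_i\varphi(W)]=\frac{y_i}4c_\emptyset+\frac{15}{16}c_{\{i\}}$ to obtain

$$\mathbb E_y[g_Z\psi]=\Big(1+\frac{\sigma y_i}{32}\Big)c_\emptyset+\frac{15\sigma}{128}c_{\{i\}}=\mathbb E_y[g_W\varphi].$$

*Second moments.* Let $S$ be independent of $V$, with any law invariant under $S\mapsto-S$. Then the two terms of $\psi-c_\emptyset$ are orthogonal. Lemma C.1 gives $h_{\xi(v)}^2\le\frac3{16}|(\nabla\varphi)(v/2)|^2$, and

$$\mathbb E_y|(\nabla\varphi)(V/2)|^2=\sum_{\mathcal U\ne\emptyset}|\mathcal U|\big(\tfrac3{16}\big)^{|\mathcal U|-1}c_{\mathcal U}^2 .$$

Using $1+j\le2^j$, we conclude that

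$$\mathbb E(\psi-c_\emptyset)^2\le\sum_{\mathcal U\ne\emptyset}(1+|\mathcal U|)\big(\tfrac3{16}\big)^{|\mathcal U|}c_{\mathcal U}^2\le\tfrac25\sum_{\mathcal U\ne\emptyset}\big(\tfrac{15}{16}\big)^{|\mathcal U|}c_{\mathcal U}^2=\tfrac25\,\mathbb E_y(\varphi-c_\emptyset)^2 .$$

This settles the decoys. It also settles the signals, because $g_Z\le\frac{49}{32}$, $g_W\ge\frac78$, and $\frac{49}{32}\cdot\frac25<\frac78$.

For general $n$, replace $W_1,\dots,W_n$ by $Z_1,\dots,Z_n$ one at a time. At step $j$, apply the case $n=1$ to the $j$th argument, separately for each value of the other arguments. Given $(x^n,y^n)$, different samples are independent, so no step increases the mean squared distance to $k$. The construction does not depend on $x^n$, $y^n$ or $k$. ∎

Now fix a protocol with outputs in $\{\pm1\}$, and set $\varphi_f(w^n)\triangleq\mathbb E[K\mid w^n,f]$. By (1), $K$ and $\hat K$ are independent given $(W^n,F)$. Hence $(\mathbb E[K\hat K])^2\le\mathbb E\varphi_F^2$.

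Let $\psi_f$ be given by Lemma C.2. Given $(X^n,Y^n)$, the pair $(F,K)$ is independent of $W^n$ and of $Z^n$. Therefore

$$\mathbb E(K-\psi_F(Z^n))^2\le\mathbb E(K-\varphi_F(W^n))^2=1-\mathbb E\varphi_F^2\le4\,\mathbb P[K\ne\hat K].$$

Transparency follows as it did from (5). ∎

## Appendix D: Proof of Proposition 4.1

*(a)* Let $(X',Y',E)$ denote a sample of $Q$. Consider a protocol for $P\otimes Q$ in which only Alice speaks, with outputs in $\{\pm1\}$ and disagreement probability $\epsilon$. For a transparent source, Eve can guess either user's output with error at most five times the disagreement probability.

Alice can run this protocol on $P$ alone, by sampling $(X'^n,Y'^n)$ herself and publishing $Y'^n$. Hence $K$ can be guessed from $(Z^n,Y'^n,F)$ with error at most $5\epsilon$.

She can also run it on $Q$ alone, by sampling $(X^n,Z^n)$ and publishing $Z^n$. Let Bob output the guess just obtained. Then $K$ can be guessed from $(E^n,Z^n,F)$ with error at most $25\epsilon$, which excludes a positive key rate. The argument is the same when only Bob speaks.

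*(b)* Let $Z'$ be Eve's observation in $Q'$, and suppose that $C_{\rm WSK}(P\otimes Q')>0$. Then there are protocols with outputs in $\{\pm1\}$ such that $\mathbb P[K\ne\hat K]\to0$, while the minimum mean squared error of $K$ given $(Z^n,Z'^n,F)$ tends to $1$.

Apply Lemma C.2 for each value of $(Z'^n,F)$. It shows that the minimum mean squared error given $(W^n,Z'^n,F)$ also tends to $1$. Hence the entropies of $K$ and of $\hat K$ given $(W^n,Z'^n,F)$ tend to one bit.

Alice and Bob can run these protocols on $Q'$ alone. Alice samples and publishes $W^n$, and they draw $X^n$ and $Y^n$ locally given $W^n$. Theorem 3.1, applied to independent repetitions of one sufficiently good protocol, gives $C_{\rm WSK}(Q')>0$. ∎
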